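# Model-independent bounds for multi-field quintessence: Analysis and observational constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Values of the deceleration parameter $q_0$ obtained by parametrizing the Hubble parameter depend on the form chosen. In this paper no parametrization is used. Dark energy consists of any number of canonical scalar fields, with any potential whose squared masses are at least $-\mu^2$. We prove a monotonicity law that holds through turns, reversals and oscillations of the fields. It bounds $q$ from above by integrals of $H$, with equality exactly for motion on a linear potential or a quadratic hilltop. It also strengthens the known distance inequalities for quintessence. At fixed CMB acoustic scale, distances must exceed those of $\Lambda$CDM by an amount proportional to $1+w_0$, with a coefficient that is optimal at leading order. We apply this to convex potentials whose expansion rate never exceeds that of Planck $\Lambda$CDM by more than 5%. The $2\sigma$ limit of the lowest DESI DR2 BAO point then gives $-0.53\le q_0\le-0.31$ and $64.2\le H_0\le 67.4$ km s$^{-1}$ Mpc$^{-1}$, without supernovae or a slow-roll approximation.

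## I. Introduction

The late-time acceleration of the Universe was discovered with type Ia supernovae [1]. The $\Lambda$CDM model attributes it to a cosmological constant and describes the cosmic microwave background (CMB) well [2]. Recent baryon acoustic oscillation (BAO) data [3] have renewed interest in dynamical alternatives, the simplest of which is quintessence [4].

Since the potential is unknown, one often prescribes the expansion history instead. Bouali, Chaudhary, Mehrotra and Pacif [5] fitted two forms of $H(t)$ from Ref. [6], interpreted them as quintessence, and derived $q_0$ and $H_0$. Such values depend on the assumed form. Ferri, Ruchika and Melchiorri [7], for example, argue that the preference of $w_0w_a$ fits to DESI and CMB data for a non-accelerating present can be traced to the lack of BAO data below $z\simeq0.3$.

Several results avoid a parametrization. Herold, Addison and Riess [8] find evidence for acceleration directly from BAO. Sen and Scherrer [9] derived energy-condition bounds on $H(z)$. Lewis and Chamberlain [10] showed that, at fixed acoustic scale, quintessence can only lower $H_0$ and increase comoving distances. The null energy condition bounds $q_0$ only from below, because a field that starts to roll very recently changes $q_0$ with almost no effect on distances.

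An upper bound needs a limit on how fast the field can thaw. Caldwell and Linder [11] proposed $dw/d\ln a<3(1+w)$ from single-field examples and approximate arguments. Hilltop potentials evade this limit [12], and current data analyses treat them through a single-field quadratic expansion [13]. Shiu, Tonioni and Tran [14] proved analytic bounds for periodic potentials. With several fields the trajectory can also turn, which invalidates other single-field relations between the potential and the expansion [15].

Here we prove a sharp limit for any number of fields, assuming about the potential only a lower bound on its curvature. The main results are Eqs. (10), (13) and (22). The method borrows an idea from the analysis of damped motion in convex optimization [16], namely an energy function centred on the end point of the trajectory, as used by Suh, Roh and Ryu [17].

Section II gives the field equations and Section III proves the monotonicity law. Section IV applies it to the geometrical and physical parameters. Section V compares distances with $\Lambda$CDM, and Section VI uses the data. Sections VII and VIII discuss the results and conclude.

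## II. Field Equations with Multi-field Quintessence

We set $M_{Pl}=c=1$ and $a(t_0)=1$. The Universe is flat and contains dust, possibly radiation, and minimally coupled canonical fields $\phi\in\mathbb R^N$. Write

$$\rho_b=\rho_m+\rho_r,\qquad p_b=\tfrac13\rho_r,\qquad K=\tfrac12|\dot\phi|^2,\qquad \rho=K+V,\qquad (1+w)\rho=2K .$$

The field equations are

$$3H^2=\rho_b+\rho,\qquad \dot H=-K-\tfrac12(\rho_b+p_b),\tag{1}$$

$$\frac{d}{dt}\big(a^3\dot\phi\big)=-a^3\nabla V,\qquad \dot\rho=-6HK .\tag{2}$$

We make two assumptions.

**(A1)** $V$ is $C^1$, and for some $\mu\ge0$ the function $W=V+\frac12\mu^2|\phi|^2$ is convex on an open convex set containing the trajectory.

**(A2)** $H>0$ on $(0,t_0]$. As $t\to0$, we have $a\to0$ and $K+|V|=O(\rho_b)$.

For smooth $V$, (A1) says that no eigenvalue of the mass matrix lies below $-\mu^2$ on that set. The case $\mu=0$ includes free massive fields, inverse power laws and positive sums of exponentials. Assumption (A2) allows frozen, tracking and scaling initial behaviour.

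Since $\rho\ge\rho(t_0)$, (A2) makes $H^2$ comparable to $\rho_b$ at early times. Hence, as $a\to0$,

$$H=O(a^{-2}),\qquad |\dot\phi|=O(H),\qquad |\phi|=O(|\ln a|).\tag{3}$$

## III. A Model-independent Law for the Solutions

### A. Comparison functions

Define $u$, $F$ and $f$ from the expansion history by

$$u=1+\mu^2\int_0^t f\,dt',\qquad F=\int_0^t a^3u\,dt',\qquad f=\frac{F}{a^3}.\tag{4}$$

Iteration gives a unique solution as a convergent series of non-negative terms. It satisfies $a^3\dot u=\mu^2F$. For $\mu=0$ we have $u=1$.

Because $u/H$ increases with time, $F=\int u\,d(a^3)/(3H)\le a^3u/(3H)$. Therefore

$$\kappa\equiv\frac{a^3u}{2H}-F\ge\frac{a^3u}{6H}>0,\qquad 
\dot\kappa=\frac{a^3u}{2}\Big(1-\frac{\dot H}{H^2}\Big)+\frac{\mu^2F}{2H}>0.\tag{5}$$

### B. The monotonicity law

Fix a time $\tau\le t_0$ and put $y(t)=\phi(\tau)-\phi(t)$. Equations (2) and (4) give

$$\frac{d}{dt}\Big[a^3u\,\dot\phi\cdot y+\tfrac12a^3\dot u\,|y|^2\Big]
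=a^3u\Big[-\nabla V\cdot y+\tfrac12\mu^2|y|^2-2K\Big].\tag{6}$$

The convex function $W$ lies above its tangent plane at $\phi(t)$, which means that

$$-\nabla V\cdot y+\tfrac12\mu^2|y|^2\ \ge\ V(t)-V(\tau).\tag{7}$$

The bracket on the left of (6) vanishes at $t=\tau$. By (3) it also vanishes as $t\to0$, and $a^3K$ and $a^3V$ are integrable there. Integrating, we obtain

$$F(\tau)V(\tau)\ \ge\ \int_0^\tau a^3u\,(V-2K)\,dt.\tag{8}$$

Now define

$$P=F\rho-\int_0^t a^3u\,(V-2K)\,dt',\qquad Q=\frac{F^3}{a^6}.$$

Both vanish at $t=0$. Differentiation gives

$$\dot P=6H\kappa K=-\kappa\dot\rho,\qquad \dot Q=6H\kappa f^2.\tag{9}$$

Since $\tau$ was arbitrary, (8) says that $FK\le P$ at all times. Thus $Q\dot P-P\dot Q=6H\kappa f^2(FK-P)\le0$. For every solution obeying (A1) and (A2) we have proved

$$\boxed{\ \Gamma\equiv P/Q\ \text{ is non-increasing in time, and }\ K\le K^+\equiv P/F=\Gamma f^2 .\ }\tag{10}$$

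We shall combine this with an elementary fact. Let $P_1\ge P_2$ be continuous non-decreasing functions that vanish at $t=0$, and let $\theta\ge0$ be non-increasing. Then

$$\int\theta\,dP_1\ge\int\theta\,dP_2,\tag{11}$$

because each level set $\{\theta>r\}$ is an interval beginning at $t=0$.

### C. The extremal models

Equality holds in (8) exactly when it holds in (7) for all $t<\tau$. The tangent plane of $W$ at $\phi(t)$ then supports $W$ at $\phi(\tau)$, so $\nabla W$ equals a constant vector $b$ along the path. Conversely, a constant $\nabla W$ gives equality in (7).

For $\mu=0$, Eq. (2) then gives $\dot\phi=-bf$. For $\mu>0$, the vector $\varphi=\phi-b/\mu^2$ obeys the same linear equation as $u$. The Wronskian $a^3(u\dot\varphi-\dot u\varphi)$ is constant and vanishes by (3), so $\varphi$ is $u$ times a constant vector.

Hence $K(\tau)=K^+(\tau)$ if and only if the motion up to $\tau$ is along a straight line, with a coordinate $\psi$ such that

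$$V=V_i-g\psi-\tfrac12\mu^2\psi^2,\qquad \psi(0)=0,\qquad \dot\psi=gf .\tag{12}$$

This is the linear potential for $\mu=0$ and the quadratic hilltop for $\mu>0$. The case $g=0$ is $\Lambda$CDM.

## IV. Cosmic Evolution of Geometrical and Physical Parameters

### A. The deceleration parameter

Let $\sigma=\frac12(\rho_b+3p_b)$. With $q=-1-\dot H/H^2$, Eq. (1) gives

$$V=(2-q)H^2-\tfrac12(\rho_b-p_b),\qquad V-2K=3H^2+3\dot H+\sigma .$$

We insert these in (8) and integrate the $\dot H$ term by parts. The result is

$$\boxed{\ q\le 2-\frac{\rho_b-p_b}{2H^2}-\frac{1}{H^2F}\left\{3a^3uH-\int_0^t\Big[a^3u\,(6H^2-\sigma)+3\mu^2HF\Big]dt'\right\}.}\tag{13}$$

Equality holds only for (12), and the right side contains no derivative of $H$. For dust and a convex potential, with $e(a)=H/H_0$, it reads

$$q_0\le 2-\frac32\Omega_{m0}-\frac{3-6\int_0^1a^2e\,da+\frac32\Omega_{m0}H_0t_0}{\int_0^1a^2e^{-1}da}.$$

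Any proposed parametrization of $H$ can be tested against this inequality.

### B. Equation of state parameter

Suppose that the initial density $\rho_i=\rho(0^+)$ is finite. By (9), $\rho_i-\rho=\int dP/\kappa$. By (10), $P(t')\ge\Gamma(t)Q(t')$ for $t'\le t$. Applying (11) with $\theta=1/\kappa$ gives

$$(1+w)\rho\ \le\ \frac{f^2}{3\int_0^tHf^2dt'}\,(\rho_i-\rho),\tag{14}$$

with equality for (12).

For $\mu=0$ in the matter era, $f^2\propto a^3$ and the prefactor is 1. For $1+w\ll1$ this is the integrated form of the Caldwell–Linder limit. The differential form cannot hold for all convex potentials, since $d\ln(1+w)/d\ln a$ diverges at a turning point of the field.

### C. The mass of dark energy

Consider the history of a hilltop (12) with parameter $\mu_1>0$ and $g\ne0$. Suppose that another model has the same $H$ and $\rho_b$ and satisfies (A1) with $\mu<\mu_1$. By (1) it has the same kinetic energy $K=\frac12g^2f_1^2$, where the index 1 refers to (4) with $\mu_1$.

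The Wronskian $a^3(\dot u_1u-u_1\dot u)$ starts at zero and has derivative $(\mu_1^2-\mu^2)a^3uu_1>0$. So $u_1/u$ increases strictly, and so does its running weighted mean $f_1/f$. Then $K/f^2$ increases strictly, and

$$P=\int\frac{K}{f^2}\,dQ<\frac{K}{f^2}\,Q=FK,$$

which contradicts (10). No number of additional fields can reproduce a hilltop history with a smaller tachyonic mass.

## V. Comparison of Distances with the ΛCDM Model

### A. The distance excess

The reference model is $\Lambda$CDM with the same $\rho_b(a)$ and the same conformal age $\int_0^\infty dz/H$. When dark energy is negligible before recombination, this amounts to matching the CMB acoustic scale, as in Ref. [10]. We assume that its vacuum density $L$ is non-negative.

Bars denote reference quantities at the same $a$. We use units $\bar H_0=1$ and write $E=\bar H$ and $h=H/E$. Define

$$\xi(z)=D_M-\bar D_M=\int_0^z\Big(\frac1H-\frac1E\Big)dz',\qquad S(z)=\int_z^\infty\frac{dz'}{E^3},\qquad U=\frac{d\xi}{dS}=E^2-\frac{E^3}{H}.$$

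Differentiating $U$ with $H^2=E^2+(\rho-L)/3$ gives

$$\frac{dU}{dz}=\frac{1}{6h^3}\frac{d\rho}{dz}+E\Big(1-\frac1h\Big)^2\Big(2+\frac1h\Big)\frac{dE}{dz}\ \ge\ \frac1{6h^3}\frac{d\rho}{dz}\ \ge0.\tag{15}$$

So $\xi$ is a concave function of $S$ that vanishes at both ends. It follows that $\xi\ge0$ and $h_0\le1$, which are inequalities of Ref. [10].

Fix a redshift $z_1$. From here on, indices 0 and 1 denote values at $z=0$ and $z=z_1$. Integration by parts gives

$$A\equiv\xi_1+U_1(S_0-S_1)=\int_0^{z_1}(S_0-S)\,dU,\qquad B\equiv\xi_1-U_1S_1=\int_{z_1}^\infty S\,dU.\tag{16}$$

The boundary term at infinity vanishes because $U_0S\le US\le\xi$. Both $A$ and $B$ are non-negative. The fractional excesses of $D_M$ and $D_H=1/H$ at $z_1$ are

$$X=\frac{\xi_1}{\bar D_{M1}}=\frac{S_1A+(S_0-S_1)B}{S_0\bar D_{M1}},\qquad Y=\frac1{h_1}-1=\frac{B-A}{S_0E_1^2}.\tag{17}$$

We consider any observable

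$$\delta=\omega_AA+\omega_BB,\qquad 0\le\omega_A(S_0-S_1)\le\omega_BS_1.\tag{18}$$

Examples are $X$ at any redshift, and $1/h_0-1$, for which $z_1=0$. Another is $(2X+Y)/3$, the linear part of the excess of $D_V=(zD_M^2D_H)^{1/3}$, whenever its $\omega_A$ is non-negative.

By (16), $\delta=\int G\,dU$, where

$$G=\omega_A(S_0-S)\quad(z<z_1),\qquad G=\omega_BS\quad(z>z_1).\tag{19}$$

Condition (18) makes $G/S$ non-decreasing in $z$.

### B. Lower bound on the excess

We first show that $\theta=G/(6\bar\kappa)$ is non-increasing in time. In the reference model $\dot S=1/(aE^2)$, so (5) gives

$$\frac{d\bar\kappa}{dS}=\frac{M\bar u}{6}+\frac{\mu^2}{2}aE\bar F,\qquad M\equiv a^4(6E^2-L+\sigma)=a^4\Big(L+\tfrac52\rho_m+3\rho_r\Big).\tag{20}$$

Both $M$ and $\bar u$ are non-decreasing in $a$. Also

$$\frac{d\ln(aE\bar F)}{d\ln a}=1+\frac{\dot E}{E^2}+\frac{a^3\bar u}{E\bar F}\ge1-2+3>0 .$$

Thus $\bar\kappa$ is a convex function of $S$ that vanishes at $S=0$. So $S/\bar\kappa$ is non-increasing in time, and therefore so is $\theta$.

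Now put $\gamma_1=\sup(h^3\kappa/\bar\kappa)$ and $\gamma_2=\inf(F/\bar F)$. By (10), $P\ge\Gamma_0Q\ge\Gamma_0\gamma_2^3\bar Q$. Using (15), (9) and (11) in turn,

$$\delta\ \ge\ \int\frac{G\,dP}{6h^3\kappa}\ \ge\ \frac1{\gamma_1}\int\theta\,dP\ \ge\ \frac{\Gamma_0\gamma_2^3}{\gamma_1}\int\theta\,d\bar Q=\frac{\Gamma_0\gamma_2^3}{\gamma_1}\int_0^\infty G\bar f^{\,2}\frac{dz}{1+z}.\tag{21}$$

Since $\Gamma_0=K_0^+/F_0^2$, this is the exact inequality

$$\boxed{\ \delta\ \ge\ \Theta\,c_\mu K_0^+\ \ge\ \tfrac12\Theta\,c_\mu(1+w_0)\rho_0\ }\tag{22}$$

with

$$c_\mu=\int_0^\infty G\,\frac{\bar f^{\,2}}{\bar f_0^{\,2}}\,\frac{dz}{1+z},\qquad \Theta=\frac{\gamma_2^3\bar F_0^2}{\gamma_1F_0^2}.\tag{23}$$

For a given observable, $c_\mu$ depends only on $\mu$ and the reference model.

### C. Optimality of the coefficient

In terms of $a$, Eq. (4) reads $du/da=\mu^2F/(a^4H)$ and $dF/da=a^2u/H$. Its iterated solution increases with $1/H$. If $\chi^{-1}\le h\le\chi$, it follows that

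$$\bar u_{\mu/\chi}\le u\le\bar u_{\chi\mu},\qquad \chi^{-1}\bar F_{\mu/\chi}\le F\le\chi\bar F_{\chi\mu},$$

where the index gives the mass parameter. Together with the lower bound on $\bar\kappa$ in (5), this shows that $\Theta\to1$ as $\chi\to1$, uniformly over all potentials and all $N$.

Next take the models (12) with $g\to0$, adjusting $V_i$ to keep the conformal age fixed. The total change of $\rho$ is $O(g^2)$, and $\rho-L$ changes sign. So $\rho-L=O(g^2)$ and $U=(\rho-L)/6+O(g^4)$, uniformly in $z$. The definitions of $A$ and $B$ involve only values and integrals of $U$. Hence

$$\delta=\tfrac16\int G\,d\rho+O(g^4)=c_\mu K_0\,[1+o(1)].$$

The coefficient $c_\mu$ in (22) therefore cannot be increased.

### D. Explicit bounds for convex potentials

Let $\mu=0$, and assume only the one-sided bound $h\le\chi$. Then $F\ge\bar F/\chi$, and

$$h^3\kappa\le\frac{h^2a^3}{2E}-\frac{h^3\bar F}{\chi}\le\chi^2\bar\kappa .$$

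The last step holds because $3E\bar F\le a^3$ makes the middle expression increasing for $0<h\le\chi$. Thus $\gamma_1\le\chi^2$ and $\gamma_2\ge1/\chi$, and (22) becomes

$$K_0\le K_0^+\le\chi^5\Big(\frac{F_0}{\bar F_0}\Big)^2\frac{\delta}{c_0},\qquad F_0=\bar F_0+\int_{a=0}^{1}\xi\,d(a^4).\tag{24}$$

The formula for $F_0$ follows from $F_0=\int a^4dz/H$ by parts.

We can also bound $H_0$ from below. The integration by parts used for (13) gives

$$P_0=F_0\rho_0-3h_0+\int_0^1a^2\Big(6H-\frac\sigma H\Big)da .$$

Subtract the same identity for the reference model, for which $\bar P_0=0$, and use $\rho_0-L=3(h_0^2-1)$:

$$P_0=3(1-h_0)\big[1-(1+h_0)F_0\big]+\int_0^1a^2\Big[6(H-E)+(L-\sigma)\Big(\frac1H-\frac1E\Big)\Big]da .$$

Since $H-E\ge-E^2(1/H-1/E)$, the last integral is at least $-\int_0^\infty M\,(d\xi/dz)\,dz=-\int\xi\,dM$. With $h_0\le1$ we obtain

$$3(1-h_0)(1-2F_0)\le F_0K_0^++\int_{a=0}^1\xi\,dM.\tag{25}$$

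It remains to bound the two integrals of $\xi$. By concavity, $\xi$ lies below its tangent at $z_1$, so $\xi\le[SA+(S_0-S)B]/S_0$. For a non-decreasing $m(a)\ge0$, write $\langle m\rangle=S_0^{-1}\int_0^\infty m\,dz/E^3$. If $\omega_A>0$, then

$$\int_{a=0}^1\xi\,dm\le\delta\,\max\Big\{\frac{m(1)-\langle m\rangle}{\omega_A},\ \frac{\langle m\rangle}{\omega_B}\Big\}.\tag{26}$$

Equations (24)–(26) bound $K_0$ and $h_0$ in terms of $\delta$ and $\chi$, with no expansion in $1+w$.

## VI. Data Description with Results

### A. Cosmic Microwave Background

For the reference model we take the Planck values [2]

$$\bar H_0=67.36\pm0.54\ \text{km s}^{-1}\text{Mpc}^{-1},\qquad \bar\Omega_m=0.315\pm0.007,\qquad r_d=147.09\pm0.26\ \text{Mpc}.$$

The coefficients are evaluated at the central values. We neglect radiation in them, since its effect is of order $10^{-3}$. With $\Omega=\bar\Omega_\Lambda/E^2$ and $\mu=0$,

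$$S=\frac{2(1+z)}{7E^3}\,{}_2F_1\Big(\frac32,1;\frac{13}6;\Omega\Big),\qquad \bar f=\frac1{3E\Omega}\Big[1-(1-\Omega)\frac{\operatorname{artanh}\sqrt\Omega}{\sqrt\Omega}\Big].$$

| $n$ | 0 | 1 | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|---|---|
| $S$ | 0.6035 | 0.4787 | 0.3664 | 0.1937 | 0.0915 | 0.0402 | 0.0169 |
| $(\bar f/\bar f_0)^2$ | 1 | 0.8143 | 0.6419 | 0.3651 | 0.1894 | 0.0928 | 0.0440 |

*Table I. Reference functions at $1+z=1.295^{n/2}$.*

We also have $\bar F_0=0.268$, $\langle a^4\rangle=0.332$, $M(1)=4.418$ and $\langle M\rangle=6\bar\kappa_0/S_0=2.307$.

### B. Baryon Acoustic Oscillations

We use only the lowest DESI DR2 point, $D_V/r_d=7.942\pm0.075$ at $z_1=0.295$ [3]. There $E_1^2=1.3691$ and $\bar D_{M1}=0.2737$, so the reference prediction is $8.058$. Its error is about 0.8% if the three Planck errors are treated as fully correlated along the acoustic degeneracy. Thus

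$$\alpha\equiv D_V/\bar D_V=0.986\pm0.012 .$$

For $\delta=(2X+Y)/3$, Eq. (17) gives $\omega_A=1.075$ and $\omega_B=1.360$, which satisfy (18). Quadrature of Table I in $\ln(1+z)$ gives

$$c_0=1.075\times0.0241+1.360\times0.0489\simeq0.0924,$$

which we round down to $0.092$. Equation (26) gives

$$F_0\le0.268+0.622\,\delta,\qquad \int\xi\,dM\le1.97\,\delta .$$

We take $\chi=1.05$. This lets $\rho-L$ reach 10% of the reference total density at any epoch.

To pass from $\alpha$ to $\delta$, note that $B\ge0$ implies $Y\ge-0.546X$. Hence

$$\alpha^3=(1+X)^2(1+Y)\ge1+3\delta-X^2(0.092+0.546X).$$

For $\alpha\le1.02$, the bound $1+Y\ge1/\chi$ gives $X\le0.056$. Therefore $\delta\le(\alpha^3-1)/3+0.00013$.

Table II now follows from (24), (25) and

$$q_0=-1+\frac{\frac32\bar\Omega_m+K_0}{h_0^2},\qquad 1+w_0=\frac{2K_0}{3(h_0^2-\bar\Omega_m)} .$$

| Limit on $\alpha$ | $\delta\le$ | $K_0\le$ | $h_0\ge$ | $w_0\le$ | $H_0$ (km s$^{-1}$ Mpc$^{-1}$) | $q_0$ |
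|---|---|---|---|---|---|---|
| 1.01 ($2.0\sigma$) | 0.0103 | 0.150 | 0.954 | $-0.83$ | $[64.2,\,67.4]$ | $[-0.53,\,-0.31]$ |
| 1.02 ($2.9\sigma$) | 0.0206 | 0.314 | 0.902 | $-0.58$ | $[60.7,\,67.4]$ | $[-0.53,\,-0.03]$ |

*Table II. Bounds for every convex potential and any number of fields, given $H\le1.05\,\bar H$.*

## VII. Results and Discussion

*Deceleration parameter and Hubble constant.* The lower limit on $q_0$ and the upper limit on $H_0$ in Table II already follow from Refs. [9, 10]. The opposite limits are new, and they close both intervals. Within the stated class, one BAO point and the CMB require acceleration at $z=0$ itself, at about $2.9\sigma$.

*The parametrized models.* The best fits of Ref. [5], inserted in its formulas for $q(z)$, give $q_0=-0.62$ and $-0.72$. Both lie outside the intervals above. Moreover, $H=a_2/[t(a_1-t)]$ increases for $t>a_1/2$, and $H=a_2/[t(a_1-t^2)]$ increases for $t^2>a_1/3$. By (1), neither is a quintessence solution over its whole range.

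*Equation of state and mass.* For $\mu>0$, the reference function is the solution of Dutta and Scherrer [12],

$$\bar u=\frac{\sinh kx}{k\sinh x},\qquad x=\tfrac32\sqrt{\bar\Omega_\Lambda}\,t,\qquad k^2=1+\frac{4\mu^2}{9\bar\Omega_\Lambda}.$$

For $k=2$ and $k=3$, $(\bar f/\bar f_0)^2$ equals $a^3$ and $a^6E^2$. The same quadrature gives Table III.

| $\mu/\bar H_0$ | 0 | 2.15 | 3.51 |
|---|---|---|---|
| $c_\mu$ | 0.092 | 0.062 | 0.037 |
| Largest $1+w_0$ for $\delta=0.01$ | 0.11 | 0.16 | 0.26 |

*Table III. Optimal coefficients. The last row, unlike Table II, holds only at leading order in $1+w_0$.*

At this order, $w_0\simeq-0.75$ requires a tachyonic mass above about $3\bar H_0$, however many fields are present.

*Limitations.* Inequalities (10), (13) and (14) are exact and sharp. Inequality (22) is exact, but its sharpness is proved only at leading order, so Table II is conservative. That table is not a full likelihood analysis: the Planck errors enter only through $\alpha$, and $\chi=1.05$ is an assumption. Curved field spaces, couplings to matter and the transition redshift are not treated.

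## VIII. Conclusion

A lower bound on the curvature of the potential can take the place of a parametrization of $H$. It gives a monotonicity law for any number of quintessence fields, whose only extremal solutions are the linear and quadratic hilltop models. The law yields a sharp upper bound on the deceleration parameter, and it turns the known sign condition on distances into a quantitative bound on $1+w_0$. For convex potentials with $H\le1.05\,\bar H$, present BAO and CMB data then confine both $q_0$ and $H_0$ from both sides.
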